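\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\kb}{\overline{\kappa}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\ini}{in}

\title{The log Kodaira dimension of the $\SL_2(\Cc)$ character variety of a word}
\author{Claude}
\date{Autonomous unpublished manuscript}

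\begin{document}

\begin{abstract}
Fixing the trace of a word $w$ cuts out a hypersurface $\cx_w$ in the $\SL_2(\Cc)$ character variety of a free group. We show that $\cx_w$ has negative log Kodaira dimension exactly when $w$ lies in a proper free factor. Suppose that no basis of the free group has a letter which occurs in $w$ only with even exponents. We show that $\cx_w$ is then log Calabi-Yau exactly when $w$ is a power of the boundary word of an orientable surface, and of log general type exactly when the stabilizer of $w$ in the outer automorphism group is finite. The proof constructs log pluricanonical forms from Whitehead graphs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a free group of rank $g\geq 2$, and let $\cx=\cx(F,\SL_2(\Cc))$ be its character variety. Cummings and Manon \cite{CM} showed that $\cx$ has a Fano compactification, with a boundary divisor $D_i$ for each generator and anti-canonical class $3\sum D_i$. If $w\in F$ is the boundary word of an orientable surface, Whang \cite{Whang} showed that the level sets of the function $\tr w$ are log Calabi-Yau. In this paper we ask what happens for the other words.

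For $w\neq 1$, let $\cx_w$ be an irreducible component of $\{\tr w=c\}\subset\cx$ with $c$ very general, and let $\kb(\cx_w)$ be the log Kodaira dimension of a resolution. We call $w$ an \emph{orientable surface word} if it is a power of $[a_1,a_2]\cdots[a_{g-1},a_g]$ for some basis of $F$. We call $w$ \emph{even} if it lies in $\langle a_1^2,a_2,\ldots,a_g\rangle$ for some basis. Our main result reads the birational type of $\cx_w$ from the group theory of $w$.

\begin{theorem}\label{thm-main}
Let $w\in F$ be nontrivial.
\begin{enumerate}
\item $\kb(\cx_w)=-\infty$ if and only if $w$ lies in a proper free factor of $F$.
\item If $w$ is not even, then $\kb(\cx_w)=0$ if and only if $w$ is an orientable surface word.
\item If $w$ is not even, then $\cx_w$ is of log general type if and only if the conjugacy class of $w$ has finite stabilizer in $\Out(F)$.
\end{enumerate}
\end{theorem}

A \emph{cyclic splitting relative to $w$} is a minimal action of $F$ on a simplicial tree, without a global fixed point, in which edge stabilizers are cyclic and $w$ fixes a vertex. Even words have such a splitting, over $\langle a_1^2\rangle$. A long random word has none, with probability tending to $1$ \cite{CaM}, and the proof of part (3) shows that $\cx_w$ is then of log general type.

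We prove Theorem \ref{thm-main} by writing down a log pluricanonical form and finding where it vanishes at infinity. Let $Y$ be a smooth projective variety over the field $\Cc(\tr w)$, with a simple normal crossings divisor $D$ such that $Y\setminus D$ is a resolution of the generic fiber of $\tr w$. Each component $E$ of $D$ is a discrete valuation of $\Cc(\cx)$, so it gives an action of $F$ on a tree $T_E$ by the construction of Culler and Shalen \cite{CS}.

\begin{theorem}\label{thm-form}
If $w$ lies in no proper free factor, then some positive multiple of $K_Y+D$ has a nonzero section $\eta$. If $w$ is not even, $\eta$ can be chosen so that for each component $E$ of $D$, either $\eta$ vanishes along $E$, or the minimal subtree of $T_E$ is a cyclic splitting relative to $w$ whose edge stabilizers are maximal cyclic subgroups.
\end{theorem}

Simpson \cite{Simpson} conjectured that the relative character varieties of surfaces have log Calabi-Yau compactifications. Following Whang's theorem, there are now results of Arg\"uz and Bousseau \cite{AB} for $\SL_2(\Cc)$, of Kim \cite{Kim} for $\SL_3(\Cc)$, and of Su \cite{Su} for reductive groups. A variety with such a compactification has $\kb\leq 0$, so Theorem \ref{thm-main} supplies a converse: among words which are not even, only surface words have one. We know of no earlier treatment of $\kb(\cx_w)$ for general words.

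The starting point is the anti-canonical class in \cite{CM}. If $a_i^{\pm1}$ occurs $n_i$ times in a cyclically reduced word $w$, adjunction suggests the log canonical class $\sum(n_i-2)D_i$ for $\cx_w$. This ignores the singularities at infinity, which can change the answer completely: all the $n_i$ can be large for a primitive word. To control these singularities we vary the marked graph, as in Manon's compactifications \cite{Manon}, and we eliminate one edge at a time with invariants of binary forms. The elimination is an explicit version of Kawamata's formula for fibrations by pointed rational curves \cite{Kawamata}. Its combinatorial input is the edge-connectivity of Whitehead graphs \cite{Whitehead}, which Kim and Oum \cite{KO} used in the search for surface subgroups.

\begin{example}
Parts (2) and (3) do not hold as stated for even words. Let $F=\langle a,b\rangle$, so that $\cx=\Cc^3$ with coordinates $x=\tr a$, $y=\tr b$, $z=\tr ab$. The boundary word $a^2b^2$ of a punctured Klein bottle has trace $xyz-x^2-y^2+2$. Its level sets contain $(\Cc^*)^2$, so $\kb=0$ by part (1). The word $a^2b^3$ has finite stabilizer and trace $x(y^2-1)z-x^2y-y^3+3y$. The general curve $y=\mathrm{const}$ on a level set is a copy of $\Cc^*$, so these surfaces are not of log general type. For even words we prove only part (1).
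\end{example}

\section{The volume form}\label{sec-form}

\subsection{Log discrepancies}

A \emph{valuation} of a function field over $\Cc$ will mean $v=t\cdot\mathrm{ord}_E$, where $E$ is a prime divisor on a normal model and $t\in\Qq_{\geq0}$. We extend $v$ to the algebraic closure without comment. For a rational top form $\omega$, set $A_\omega(v)=t(1+\mathrm{ord}_E\,\omega)$. This number is unchanged by finite field extensions, and $A_{f\omega}(v)=A_\omega(v)+v(f)$.

We recall some standard facts. A valuation restricts to a valuation on any subfield. A valuation of $L(p)$, with $p$ transcendental over $L$, is a \emph{Gauss extension}
\[
v_{a,\rho}\Big(\sum c_i(p-a)^i\Big)=\min_i\big(v(c_i)+i\rho\big),\qquad a,c_i\in\overline L.
\]
Its \emph{radius} is $\rho=\max_{a\in\overline L}v(p-a)$, and for a top form $\omega$ of $L$ we have
\begin{equation}\label{eq-radius}
A_{\omega\wedge dp}(v)=A_\omega(v)+\rho.
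\end{equation}
A radius can only increase when $L$ is enlarged. In particular, on a product of two varieties,
\begin{equation}\label{eq-product}
A_{\omega_1\wedge\omega_2}(v)\geq A_{\omega_1}(v)+A_{\omega_2}(v).
\end{equation}

Write $G=\SL_2(\Cc)$. For a free group $V$ of rank $r\geq2$, let $\Omega_V$ be the top form on $\cx(V,G)$ obtained by dividing the Haar form of $G^r$ by that of $G$. Nielsen transformations preserve the Haar form up to sign, so $\Omega_V$ is independent of the basis up to sign. For $V=\langle a\rangle$ we use the form $\Omega_V=(\mu-\mu^{-1})^2d\mu/\mu$ from Weyl's integration formula, where $\mu$ is an eigenvalue of $a$.

The form $\Omega=\Omega_F$ is regular on the smooth locus of $\cx$. Indeed, the reducible characters have codimension at least $2$ when $g\geq3$, and $\Omega$ is a constant multiple of $dx\wedge dy\wedge dz$ when $g=2$. As $\cx$ has rational singularities \cite{Boutot}, $\Omega$ is regular on every resolution.

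\subsection{Binary forms}

A \emph{system} is a formal root $\fb=B^{1/k}$ of a finite dimensional complex vector space $B$ of polynomials. We set $v(\fb)=\frac1k\min_{f\in B}v(f)$. If the members of $B$ have degree at most $d$ in some variables, we say that $\fb$ has degree $d/k$ in those variables. All our bounds $d$ will be even and positive.

Regard the members of $B$ as binary forms of degree $d$ in a variable $p$. Choose $j$ so that the invariants of degree $j$ vanish simultaneously only on the forms having a root of multiplicity greater than $d/2$ \cite[Chapter 4]{MFK}. Let $B'$ be the span of the elements $I(f)$, where $f\in B$ and $I$ is an invariant of degree $j$, and define
\[
E_p\fb=(B')^{1/jk}.
\]
This operation eliminates $p$, keeps the degrees in the other variables, and commutes with ring homomorphisms applied to the coefficients.

\begin{lemma}\label{lem-binary}
Let $L$ be algebraically closed with value group $\Qq$, and let $\fb$ be a system of degree $n$ in $L[p]$. Then
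\[
v(E_p\fb)=\sup_{a\in L,\ \rho\in\Qq}\Big(v_{a,\rho}(\fb)-\frac n2\rho\Big),
\]
and the supremum is attained when it is finite.
\end{lemma}

\begin{proof}
If $v(s^2)=\rho$, the form $s^{-d}f(a+s^2p)$ is an $\SL_2(L)$-translate of $f$, and the least value of its coefficients is $v_{a,\rho}(f)-d\rho/2$. This proves the inequality $\geq$.

The function on the right is defined on the tree of Gauss extensions. It is piecewise affine, with finitely many rational breakpoints, on the subtree spanned by $\infty$ and the roots of a basis of $B$, and it decreases away from this subtree. So if it is bounded, it has a maximum. Translate a maximum to $(a,\rho)=(0,0)$, and scale $B$ so that it is integral with nonzero reduction. The reduction has no base point of multiplicity greater than $d/2$, for the function would increase in that direction. By Bertini's theorem, the reduction of a general $f\in B$ has no root of multiplicity greater than $d/2$. Some $I(f)$ is therefore a unit.
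\end{proof}

When $v$ is trivial on $L$, we apply Lemma \ref{lem-binary} after adjoining a transcendental element of value $1$.

Next we eliminate a matrix. Use the coordinates
\[
b=\begin{pmatrix}\lambda&\lambda q\\ \lambda p&\lambda pq+\lambda^{-1}\end{pmatrix}
\]
on $G$, in which the Haar form is $\pm\lambda\,d\lambda\wedge dq\wedge dp$. Its triple pole at $\lambda=\infty$ accounts for the coefficient $3$ in \cite{CM}. If $f$ has degree at most $d$ in the entries of $b$, its \emph{leading form} $\ini f$ is the coefficient of $\lambda^d$. This is the value of the degree $d$ part of $f$ on the rank one matrix $(1,p)^T(1,q)$.

\begin{lemma}\label{lem-matrix}
Let $v$ be a valuation of $L(\lambda,q,p)$, and let $\rho_\lambda,\rho_q,\rho_p$ be the radii of the three variables, adjoined in this order. If $\fb$ is a system of degree $n$ in $L[G]$, then
\[
v(\fb)\leq\frac n2\big(v(\lambda)+\rho_\lambda+\rho_q+\rho_p\big)+v(E_qE_p\ini\fb).
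\]
\end{lemma}

\begin{proof}
Write $E_qE_p\fb=C^{1/k}$. Lemma \ref{lem-binary} gives
\begin{equation}\label{eq-twosteps}
v(\fb)\leq\tfrac n2(\rho_p+\rho_q)+v(C^{1/k}).
\end{equation}
The members of $C$ are Laurent polynomials in $\lambda$ of degree at most $nk$, and their coefficients of $\lambda^{nk}$ form the system $E_qE_p\ini\fb$.

Apply \eqref{eq-twosteps} to an auxiliary valuation: take the order of vanishing at $\lambda=0$ on $L(\lambda)$, extend it to $q$ with center $0$ and radius $-1$, and then to $p$ with center $-1/(\lambda^2q)$ and radius $0$. All four entries of $b$ are then integral. It follows that each $J\in C$ is a polynomial divisible by $\lambda^{nk/2}$.

Now return to $v$. If $J$ has a nonzero coefficient $c$ in degree $nk$, then $J$ is $c\lambda^{nk/2}$ times $nk/2$ monic linear factors. Hence $v(J)\leq v(c)+\frac{nk}{2}(v(\lambda)+\rho_\lambda)$. Choose $J$ with $v(c)$ least, and use \eqref{eq-twosteps}.
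\end{proof}

\section{The graphs}\label{sec-graphs}

In this section and the next we fix a function
\[
P=\prod_i(\tr u_i-c_i),\qquad 1\neq u_i\in F,\quad c_i\in\Cc.
\]
We assume that each factor is repeated an even number of times, and that one of the $u_i$ lies in no proper free factor.

\subsection{Taut graphs}

A \emph{marked graph} is a finite connected graph $\Gamma$ without leaves, with an identification $\pi_1\Gamma\cong F$. Represent the $u_i$ by immersed loops. The \emph{weight} $n(e)$ of an edge, or of either of its halves, is the number of times these loops cross it. It is even and positive. Let $\Gamma_N$ be the union of the edges of weight at least $N$.

Each passage of a loop through a vertex determines a \emph{corner}, which is a pair of distinct half-edges. The half-edges and corners at a vertex are the vertices and edges of its \emph{Whitehead graph}. For a set $S$ of half-edges at a vertex, let $\cut(S)$ count the corners with exactly one member in $S$.

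The \emph{free factor system} of a subgraph consists of the conjugacy classes of the fundamental groups of its noncontractible components. Write $\Gamma'\preceq\Gamma$ if, for every $N\geq1$, each group in the system of $\Gamma'_N$ is conjugate into a group in the system of $\Gamma_N$.

\begin{definition}
A marked graph $\Gamma$ is \emph{taut} if it is minimal for the preorder $\preceq$ and no $\Gamma_N$ has a leaf.
\end{definition}

The second condition says that the two heaviest half-edges at each vertex have equal weight.

\begin{lemma}\label{lem-taut}
For every marked graph $\Gamma$ there is a taut $\Gamma^*\preceq\Gamma$. In a taut graph, every partition $S\sqcup S'$ of the half-edges at a vertex into nonempty sets satisfies
\begin{equation}\label{eq-cut}
\cut(S)\geq\min\Big(\max_{h\in S}n(h),\ \max_{h\in S'}n(h)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Chains of free factor systems have bounded length and $\Gamma_N$ is empty for large $N$, so there is a minimal graph below $\Gamma$. If some vertex has a unique heaviest half-edge, collapse the corresponding edge, which is not a loop. This changes neither the other weights nor the free factor systems. Repeating this gives a taut graph.

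Suppose that \eqref{eq-cut} fails. Pull $S$ and $S'$ apart by inserting a new edge, which has weight $\cut(S)$. The result $\Gamma'$ satisfies $\Gamma'\preceq\Gamma$. For $N=\cut(S)+1$, the graph $\Gamma'_N$ is obtained from the leafless graph $\Gamma_N$ by splitting a vertex in two. Its free factor system is strictly smaller, which contradicts minimality.
\end{proof}

\subsection{Pieces}

We take a taut graph $\Gamma$ apart into connected leafless subgraphs, which we call \emph{pieces}. A \emph{leg} of a piece $K$ is a half-edge at a vertex of $K$ which does not belong to $K$. Let $N_K$ be the least weight of an edge of $K$. The legs of a piece will be linearly ordered, and their weights will be at most $N_K$. In particular, the two heaviest half-edges at a vertex of $K$ can be taken in $K$.

The first piece is $\Gamma$ itself. Given a piece $K$, collapse edges of $K$ at its bivalent vertices until there are no such vertices or $K$ is a single loop. Each collapsed edge is heaviest at one of its ends, so the ambient graph stays taut and its free factor systems do not change. We keep the same names for the collapsed graphs. If $K$ is now a single loop, we call it a \emph{circle} and stop.

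Otherwise, delete an edge $e$ of weight $N_K$ whose removal creates no leaf. Such an edge exists. A lightest edge can only fail by being a loop at a trivalent vertex of $K$; the third edge at that vertex then has the same weight, and can be deleted instead. The one or two components of $K-e$ are new pieces. They inherit their old legs, followed by the halves of $e$.

We call a run of this process a \emph{hierarchy}. Up to the collapses, every component of every $\Gamma_N$ occurs in every hierarchy.

Some of the loops $u_i$ may lie entirely in a piece $K$. The others meet $K$ in \emph{arcs}, each of which enters through a leg, follows a possibly empty path in $K$, and leaves through a leg. A \emph{walk} is a concatenation of arcs at common legs, with each arc traversed in either direction.

\begin{lemma}\label{lem-splice}
Let $K$ be a piece. Suppose given numbers $\rho_h\geq0$ for the legs and $\xi_\alpha,y_\alpha\geq0$ for the arcs. For a walk, let $\xi$ be the minimum and $y$ the sum over its arcs. Assume that
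\begin{enumerate}
\item[(a)] a walk from a leg $h$ to a later leg has $\xi\leq\rho_h$;
\item[(b)] a walk from a leg to itself which is nontrivial in $\pi_1K$ has $\xi\leq y$.
\end{enumerate}
Then
\[
\sum_\alpha\xi_\alpha-\sum_h\frac{n(h)}2\rho_h\leq\sum_\alpha y_\alpha.
\]
The same holds when $K$ is a single vertex of $\Gamma$, provided its last two legs are the two heaviest and have $\rho_h=0$.
\end{lemma}

\begin{proof}
By \eqref{eq-cut} and Menger's theorem, distinct half-edges $h,h'$ at a vertex are joined by $\min(n(h),n(h'))$ edge-disjoint paths in the Whitehead graph. Lov\'asz's theorem \cite{Lovasz} says that in a multigraph with even degrees, the edges at any vertex can be paired and split off without changing the edge-connectivity between any two other vertices. Use it to split off the legs in order. No degenerate corner $\{h,h\}$ is created, since $h$ remains joined by $n(h)$ edge-disjoint paths to one of the two heaviest half-edges. Thus the arcs are spliced into longer and longer reduced paths. Any spliced arc from a leg to itself is therefore nontrivial in $\pi_1K$; we call it a \emph{return}.

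We give each current arc a budget $\beta\geq\min(\xi,y)$, starting with $\beta=y$. By (b), a return has $\xi\leq\beta$. We claim that when the leg $h$ is split off, new budgets can be chosen so that $\sum(\xi-\beta)$ drops by at most $\rho=\rho_h$ for each of the $n(h)/2$ splices.

The splices at $h$ arrange the arcs meeting $h$ into closed and open chains. A closed chain consists of returns, and discarding it does not lower the sum. An open chain consists of $m$ returns between two arcs leading to later legs, and it has $m+1$ splices. Let $\gamma$ be the resulting arc, and let $\sigma=\sum\max(\xi-\rho,0)$ over the returns. The two outer arcs have $\xi\leq\rho$ by (a), so summing over the chain gives
\[
\sum\xi\leq(m+1)\rho+\xi_\gamma+\sigma.
\]
Set $\beta_\gamma=\sum\beta-\sigma$. If $\sigma>0$, then $\beta_\gamma\geq\rho\geq\xi_\gamma$. If $\sigma=0$, then $\beta_\gamma\geq\sum\min(\xi,y)\geq\min(\xi_\gamma,y_\gamma)$. This proves the claim.

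No arcs remain once all legs are split off, and the lemma follows. When $K$ is a vertex, stop before the last two legs. The remaining arcs join these two legs, so they have $\xi=0$.
\end{proof}

\section{The elimination}\label{sec-elimination}

\subsection{The system of a piece}

Let $K$ be a piece. Assign a matrix in $G$ to each edge of $K$ and a vector $z_h=(1,p_h)^T$ to each leg. An arc $\alpha$ from $h$ to $h'$ with holonomy $u_\alpha$ gives a bracket $[\alpha]=\det(u_\alpha z_h,z_{h'})$. Define
\[
P_K=\prod_\alpha[\alpha]\cdot\prod_{u_i\subset K}(\tr u_i-c_i).
\]
This has degree $n(e)$ in the matrix of $e$ and degree $n(h)$ in $p_h$. Let $\fb_K$ be the system obtained from $P_K$ by eliminating the $p_h$ in order. It is gauge invariant, so it consists of regular functions on $\cx(\pi_1K,G)$.

For a valuation $v$ of $\Cc(\cx)$, set $\Psi_K=v(\fb_K)$, and let $A_K$ be the log discrepancy of $\Omega_{\pi_1K}$ at the restriction of $v$. Collapsing edges as in Section \ref{sec-graphs} changes neither number. Note that $\Psi_\Gamma=v(P)$ and $A_\Gamma=A_\Omega(v)$.

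Realize the generic character of $\pi_1K$ over an algebraically closed valued field $L$ as in Lemma \ref{lem-binary}. Then
\begin{equation}\label{eq-sup}
\Psi_K=\sup\Big(v(P_K)-\sum_h\frac{n(h)}2\rho_h\Big),
\end{equation}
where the supremum is over successive Gauss extensions to the $p_h$, from the last leg to the first, and the $\rho_h$ are their radii.

For $1\neq u\in F$, define the \emph{depth}
\[
\delta(u)=\max\big(0,\tfrac12v(\tr^2u-4)\big),
\]
and let $n_u(e)$ be the number of times the immersed loop of $u$ crosses $e$.

\begin{proposition}\label{prop-bound}
Let $K$ be a piece.
\begin{enumerate}
\item Suppose that no $u_i$ lies in $K$. If $e$ is an edge of $K$ and $y\geq0$ satisfies $\delta(u)\leq y\,n_u(e)$ for all nontrivial $u\in\pi_1K$, then $\Psi_K\leq y\,n(e)$.
\item The system $\fb_K$ is nonzero. If $K$ is a circle, its leading form is also nonzero.
\end{enumerate}
\end{proposition}

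\begin{proof}
Consider one of the extensions in \eqref{eq-sup}. Its restriction to $L(p_h)$ is a Gauss extension. Make the substitution $p_h\mapsto a+s^2p_h$ from the proof of Lemma \ref{lem-binary} at each leg, and absorb the resulting elements of $\SL_2(L)$ into the $u_\alpha$. This does not change the quantity in \eqref{eq-sup}. We may therefore assume that each $p_h$ is a unit whose residue is transcendental over the residue field of $L$. Then $\rho_h\geq0$. Put $\xi_\alpha=\max(v([\alpha]),0)$.

If $u_\alpha$ is not integral, a multiple of it reduces to a matrix of rank one. The same multiple of $[\alpha]$ reduces to a product of two nonzero linear expressions in the residues of $p_h$ and $p_{h'}$, so $v([\alpha])<0$. Hence $\xi_\alpha>0$ implies that $u_\alpha$ is integral and that $u_\alpha z_h$ is proportional to $z_{h'}$ modulo elements of value at least $\xi_\alpha$. The same is then true for any walk with $\xi>0$.

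Consider such a walk, with holonomy $u$. If it runs from $h$ to a later leg $h'$, then $p_h$ agrees to order $\xi$ with an element of $L(p_{h'})$, so $\xi\leq\rho_h$. If it returns to $h$, all coefficients of the quadratic polynomial $\det(uz_h,z_h)$ have value at least $\xi$. The discriminant of this polynomial is $\tr^2u-4$, so
\begin{equation}\label{eq-return}
\xi\leq\delta(u)\qquad\text{if }u\neq1.
\end{equation}
Lemma \ref{lem-splice} now gives (1), with $y_\alpha$ equal to $y$ times the number of times $\alpha$ crosses $e$.

For (2), the factors $\tr u_i-c_i$ of $P_K$ are nonzero and do not involve the legs, so we may omit them. Apply (1) to the trivial valuation with $y=0$. The supremum is finite, so $\fb_K\neq0$.

If $K$ is a circle, the leading form of $\fb_K$ is obtained by eliminating the legs from the product of the brackets of all corners at its vertex. Regard the two halves of the loop as two last legs, whose coordinates are units with independent transcendental residues. The argument above and the last sentence of Lemma \ref{lem-splice} bound the supremum over the other legs by $0$. So the leading form is nonzero.
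\end{proof}

\subsection{The defect}

For a leafless subgraph $\Delta$, let $A(\Delta)$ be the sum of the $A_H$ over its components $H$. For a piece $K$, write $K_N=K\cap\Gamma_N$ and define
\[
\ca_K=\frac12\sum_{N\geq1}A(K_N),\qquad \dft_K=\ca_K-\Psi_K.
\]
The number $\dft_\Gamma$ depends only on $v$, $P$ and the free factor systems of the $\Gamma_N$.

\begin{proposition}\label{prop-step}
If the hierarchy deletes the edge $e$ from $K$, then $\dft_K\geq\sum\dft_{K'}$, where $K'$ runs over the components of $K-e$.
\end{proposition}

\begin{proof}
Since $n(e)=N_K$, the claim is that
\begin{equation}\label{eq-step}
\Psi_K\leq\frac{N_K}2\Big(A_K-\sum A_{K'}\Big)+\sum\Psi_{K'}.
\end{equation}
Let $L$ be the algebraic closure of the function field of $\prod\cx(\pi_1K',G)$. Choose a gauge in which the matrices on $K-e$ have entries in $L$, with diagonal holonomy on components of rank one. Let $b$ be the matrix of $e$.

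For each component of rank one, move $b$ by the gauge transformation $\mathrm{diag}(\tau,\tau^{-1})$ on that component, where $\tau$ is a new variable of center $0$ and radius $0$. Now $b$ is a generic point of $G$ over $L$. By the definition of the forms and Weyl's integration formula, up to a constant,
\[
\Omega_{\pi_1K}\wedge\bigwedge\frac{d\tau}{\tau}=\bigwedge_{K'}\Omega_{\pi_1K'}\wedge\lambda\,d\lambda\wedge dq\wedge dp.
\]
So \eqref{eq-radius} and \eqref{eq-product} give $v(\lambda)+\rho_\lambda+\rho_q+\rho_p\leq A_K-\sum A_{K'}$.

Put $z=(1,p)^T$ and $z'=(-q,1)^T$. Up to sign, taking leading forms replaces $b$ by $z\det(z',\cdot)$ and $b^{-1}$ by $z'\det(z,\cdot)$. Thus $\ini P_K=\pm\prod P_{K'}$, where $z,z'$ are the vectors of the two new legs. (The vector $z'$ is a fixed $G$-translate of $(1,q)^T$, which makes no difference to $E_q$.) Elimination commutes with taking leading forms, so $E_qE_p\ini\fb_K$ results from eliminating all the legs from $\prod P_{K'}$. Its value is a supremum as in \eqref{eq-sup}. This is at most $\sum\Psi_{K'}$, since forgetting the legs of the other component cannot increase a radius. Lemma \ref{lem-matrix} now gives \eqref{eq-step}.
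\end{proof}

It remains to treat circles. This is where even words appear.

\begin{proposition}\label{prop-circle}
Let $K$ be a circle with holonomy $a$, and put $x=\tr a$.
\begin{enumerate}
\item If $v$ is trivial on $\Cc(x)$ or $v(x)<0$, then $\dft_K=0$ and $A_K\leq0$.
\item Suppose that $P=(\tr w)^2$ and that $v(x-x_0)>0$ for some $x_0\in\Cc$. Then $\dft_K\geq0$, and equality implies that $w$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $N=N_K$, so that $\ca_K=\frac N2A_K$. The trivial case is clear. If $v(x)<0$, then $A_K=2v(x)$, and $\Psi_K=Nv(x)$ by Proposition \ref{prop-bound}(2). This proves (1).

For (2), let $\mu$ be an eigenvalue of $a$, let $\mu_0$ be its residue, and let $r=v(\mu-\mu_0)$. The depth $\delta(a^j)$ is $r$ if $\mu_0^{2j}=1$, and is $0$ otherwise. We apply Proposition \ref{prop-bound}(1). If $\mu_0^2=1$, then $A_K=3r$ and $\Psi_K\leq Nr$, so the defect is positive. In all other cases $A_K=r$. If $\mu_0^2\neq\pm1$, then $\Psi_K\leq Nr/3$, and again the defect is positive. If $\mu_0^2=-1$, then $\Psi_K\leq Nr/2$, so the defect is nonnegative.

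Suppose that equality holds in this last case. Take an extension attaining \eqref{eq-sup}, with $\xi_\alpha$ and $\rho_h$ as in the proof of Proposition \ref{prop-bound}. Then
\[
\frac{Nr}2\leq\int_0^\infty\phi(s)\,ds,\qquad \phi(s)=\#\{\alpha\mid\xi_\alpha>s\}-\sum_{\rho_h>s}\frac{n(h)}2.
\]
Lemma \ref{lem-splice}, applied to $\max(\xi_\alpha-r,0)$, $\max(\rho_h-r,0)$ and $y_\alpha=0$, shows that the integral over $[r,\infty)$ is at most $0$. So $\phi(s)\geq N/2$ for some $s>0$.

Call an arc \emph{deep} if $\xi_\alpha>s$. The deep arcs divide the legs into connected clusters $S$. By \eqref{eq-return}, a closed walk of deep arcs has holonomy an even power of $a$. We can therefore write $S=S_0\sqcup S_1$, according to the parity of a deep walk to the last leg $h_S$ of $S$. For a set $T$ of legs, let $c(T)$ count the ends in $T$ of arcs which are not deep. Every leg of $S$ other than $h_S$ has $\rho_h>s$, so
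\[
\phi(s)\leq\frac12\sum_S\big(n(h_S)-c(S)\big).
\]

Let $m(S)$ be the number of times the deep arcs of $S$ cross the loop. A deep arc contributes no more to $\cut(S_0)$ than to $m(S)$: if it does not cross the loop, its ends have the same parity, and if it has both ends in $S_0$, it crosses an even number of times. By \eqref{eq-cut},
\[
n(h_S)\leq\cut(S_0)\leq c(S_0)+m(S).
\]
It follows that $N\leq\sum_S(m(S)-c(S_1))$. As $\sum m(S)\leq N$, an arc which is not deep cannot cross the loop, and cannot end in any $S_1$.

Now slide the legs in all the sets $S_1$ once around the loop. In the new marked graph every arc has holonomy an even power of $a$. Since $a$ is a loop edge, it belongs to a basis which exhibits $w$ as an even word.
\end{proof}

\section{The pluricanonical forms on $\cx_w$}\label{sec-pluri}

Let $w$ lie in no proper free factor, let $P=(\tr w)^2$, and let $\Gamma$ be taut for $P$. Let $v$ be a valuation of $\Cc(\cx)$ which is trivial on $\Cc(\tr w)$, so that $\Psi_\Gamma=0$. By Propositions \ref{prop-step} and \ref{prop-circle}, every piece has nonnegative defect.

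\subsection{Valuations of defect zero}

Call a piece $K$ \emph{calm} if $A_H=0$ for every component $H$ of every $K_N$ with $N>N_K$.

\begin{proposition}\label{prop-calm}
Suppose that $w$ is not even and that $\dft_\Gamma=0$. If $K$ is a calm piece, then $\Psi_K=\frac{N_K}2A_K\leq0$, and $\delta(u)=0$ for all nontrivial $u\in\pi_1K$.
\end{proposition}

\begin{proof}
We treat together all hierarchies of all taut graphs having the same free factor systems as $\Gamma$. All of their pieces have defect zero. In particular $\Psi_K=\ca_K=\frac{N_K}{2}A_K$ when $K$ is calm. Since $w$ is not even, all of their circles fall under Proposition \ref{prop-circle}(1). We argue by induction on the rank of $K$.

Let $1\neq u\in\pi_1K$, and let $e$ be an edge of $K$ of weight $N_K$. Choose an integer $M$ larger than all the numbers $2n_u(e')$ for edges $e'$ of $\Gamma$, and consider
\[
P'=P^M(\tr u\pm2)^2,\qquad n'=Mn+2n_u.
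\]
Primes will mark objects formed using $P'$. By Lemma \ref{lem-taut}, there is a graph $\Lambda\preceq'\Gamma$ which is taut for $P'$.

We first show that $\Lambda$ is also taut for $P$. We have $\Lambda_N\subset\Lambda'_{MN}$ and $\Gamma'_{MN}=\Gamma_N$, so $\Lambda\preceq\Gamma$. By the minimality of $\Gamma$, the subgraphs $\Lambda_N$, $\Lambda'_{MN}$ and $\Gamma_N$ have the same free factor system. As $\Lambda'_{MN}$ has no leaves, it equals $\Lambda_N$. So $\Lambda$ is taut for $P$, and $2n_u<M$ on its edges. An edge which is lightest for $n'$ is then lightest for $n$, and a hierarchy of $\Lambda$ for $P'$ is also one for $P$. Its circles fall under Proposition \ref{prop-circle}(1), so Proposition \ref{prop-step} gives $\ca'_\Lambda\geq v(P')$. Since $\ca_\Gamma=v(P)=0$, we can write this as
\begin{equation}\label{eq-perturb}
2v(\tr u\pm2)\leq\ca'_\Lambda-M\ca_\Gamma=\frac12\sum_{\theta\geq1}\Big(A(\Lambda'_\theta)-A(\Gamma_{\lceil\theta/M\rceil})\Big).
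\end{equation}

Fix $\theta$ and put $N=\lceil\theta/M\rceil$. The free factor system of $\Lambda'_\theta$ lies between those of $\Gamma_N$ and of $\Gamma'_\theta\subset\Gamma_N\cup K$. If $\theta\leq MN_K$, then $K\subset\Gamma_N$, and the term of \eqref{eq-perturb} vanishes.

If $\theta>MN_K$, each component of $\Gamma_N$ is either disjoint from $K$ or contained in it. Those of the first kind cancel in \eqref{eq-perturb}, and those of the second kind contribute $0$ because $K$ is calm. What remains is the sum of the $A_H$ over the components $H$ of $\Lambda'_\theta$ whose fundamental group is conjugate into $\pi_1K$. These $H$ are pieces with $N_H\geq N_K$, and they are calm because $K$ is. Those of smaller rank than $K$ have $A_H\leq0$ by induction. Otherwise there is just one such $H$, and $A_H=A_K$. This requires $K\subset\Gamma'_\theta$, and hence $\theta\leq MN_K+2n_u(e)$.

Put $A^+=\max(A_K,0)$. We have shown that $2v(\tr u\pm2)\leq n_u(e)A^+$ for both signs. If one of $\tr u\pm2$ has positive value, the other is a unit. Therefore
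\begin{equation}\label{eq-depth}
\delta(u)\leq\tfrac14A^+n_u(e)\qquad\text{for all }1\neq u\in\pi_1K.
\end{equation}
If $K=\Gamma$, then $\Psi_K=0$ and so $A_K=0$. If $K\neq\Gamma$, then \eqref{eq-depth} and Proposition \ref{prop-bound}(1) give
\[
\tfrac12N_KA_K=\Psi_K\leq\tfrac14N_KA^+,
\]
so $A_K\leq0$. In both cases $A^+=0$, and \eqref{eq-depth} gives $\delta(u)=0$.
\end{proof}

\subsection{Construction of the form}

\begin{proof}[Proof of Theorem \ref{thm-form}]
Fix a hierarchy of $\Gamma$. The components $H$ of the graphs $\Gamma_N$ form a rooted tree under inclusion, with root $\Gamma$. Let $H^+$ denote the parent of $H\neq\Gamma$, and put
\[
\beta_H=\frac2{N_{H^+}}-\frac2{N_H}>0.
\]
By Propositions \ref{prop-step} and \ref{prop-circle}, the defect of $H$ is at least the sum of the defects of its children $H'$. This says that
\[
A_H-\sum A_{H'}\geq\frac2{N_H}\Big(\Psi_H-\sum\Psi_{H'}\Big).
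\]
Summing over $H$ and using $\Psi_\Gamma=0$, we obtain
\begin{equation}\label{eq-main}
A_\Omega(v)+\sum_{H\neq\Gamma}\beta_H\Psi_H\geq0,
\end{equation}
with equality only if $\dft_\Gamma=0$.

Write $\fb_H=B_H^{1/k_H}$. Choose $f_H\in B_H$ general enough that it has the least possible order along each component of $D$. For positive rational numbers $\gamma_H$, consider
\[
\eta=\frac{\Omega}{d\tr w}\prod_{H\neq\Gamma}f_H^{\gamma_H/k_H}.
\]
A suitable power of $\eta$ is a nonzero pluricanonical form, regular on $Y\setminus D$. As a rational section of a multiple of $K_Y+D$, its order along a component $E$ of $D$ is a positive multiple of $A_\Omega(v)+\sum\gamma_H\Psi_H$, where $v=\mathrm{ord}_E$. Taking $\gamma_H=\beta_H$ proves the first assertion.

Now suppose that $w$ is not even. Take $\gamma_H=\beta_H-\epsilon^{R-N_H}$, where $R$ exceeds all weights and $\epsilon>0$ is small and rational. The order stays positive along those $E$ for which \eqref{eq-main} is strict. Suppose that equality holds for $E$. If $\Gamma$ is not calm, choose $H\neq\Gamma$ with $A_H\neq0$ and $N_H$ maximal. Every $H'$ with $N_{H'}\geq N_H$ is calm, so Proposition \ref{prop-calm} gives $\Psi_{H'}\leq0$ and $\Psi_H<0$. Hence the order along $E$ is positive for small $\epsilon$. If $\Gamma$ is calm, all the $\Psi_H$ vanish and the order is zero. In this case Proposition \ref{prop-calm} shows that
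\begin{equation}\label{eq-small}
v(\tr^2u-4)\leq0\qquad\text{for all }1\neq u\in F.
\end{equation}

It remains to examine $T_E$ when \eqref{eq-small} holds. This is the Bruhat-Tits tree \cite{Serre} of a finite extension of $\Cc(\cx)$ over which the generic representation is defined. An element $u$ fixes a vertex exactly when $v(\tr u)\geq0$. So $w$ fixes a vertex, while $F$ does not, because $E$ lies at infinity on an affine variety.

The commutator of two elements fixing an edge has trace congruent to $2$, so it is trivial by \eqref{eq-small}. Edge stabilizers are therefore cyclic. In the minimal subtree they are nontrivial, as $w$ lies in no proper free factor. Finally, suppose that $u^j\neq1$ fixes an edge. The Cayley-Hamilton theorem gives $u^j=Uu-U'$ with integral scalars $U,U'$, and $\tr^2u^j-4=U^2(\tr^2u-4)$. By \eqref{eq-small}, $U$ is a unit, so $u$ preserves every lattice that $u^j$ preserves. Thus the edge stabilizers are maximal cyclic subgroups.
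\end{proof}

\subsection{From splittings to Kodaira dimension}

We use two results on cyclic splittings. Call a subgroup \emph{universally elliptic} if it fixes a vertex in every cyclic splitting relative to $w$.

The first is the relative JSJ decomposition \cite[Theorems 2.20 and 6.2]{GL}. If $w$ lies in no proper free factor, then $F$ is the fundamental group of a minimal graph of groups whose edge groups are infinite cyclic and universally elliptic, and in which $w$ is conjugate into a vertex group. Each vertex group is either universally elliptic, or is the fundamental group of a compact surface of negative Euler characteristic in which the incident edge groups and the conjugates of $w$ are peripheral.

The second is \cite[Theorem 18]{Wilton}. A minimal graph of groups with infinite cyclic edge groups has freely indecomposable fundamental group if each vertex group is freely indecomposable relative to its incident edge groups.

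\begin{lemma}\label{lem-traces}
The traces of a noncyclic subgroup $V\subset F$ generate a subfield of $\Cc(\cx)$ of transcendence degree at least $2$.
\end{lemma}

\begin{proof}
The generic representation of $F$ spans a quaternion algebra $Q$ over $\Cc(\cx)$. Its restriction to $V$ is irreducible, so $Q$ is defined over the trace field of $V$. By Tsen's theorem it suffices to show that $Q$ is not split.

For $g=2$, $Q$ is the symbol algebra $(\tr^2a-4,\ \tr[a,b]-2)$. It ramifies along $\tr[a,b]=2$, because $\tr^2a-4$ is not a square on this surface, which is the quotient of $(\Cc^*)^2$ by inversion. For $g>2$, the field $\Cc(\cx)$ is the function field of an algebraic group over the corresponding field for $g=2$. Such a variety has a smooth rational point, so passing to its function field is injective on Brauer groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The number $\kb(\cx_w)$ is the Iitaka dimension of $K_Y+D$.

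(1) Suppose that $w$ omits a basis element $b$. Multiplying the matrix of $b$ by a unipotent one-parameter subgroup covers $\cx_w$ by images of affine lines, so $\kb(\cx_w)=-\infty$. The converse is Theorem \ref{thm-form}.

From now on $w$ is not even, and in particular lies in no proper free factor. Let $\eta$ be as in Theorem \ref{thm-form}. If a regular function $f$ has no pole along the components of $D$ on which $\eta$ is nonzero, then $\eta^m$ and $f\eta^m$ are both log pluricanonical forms for large $m$.

(3) A splitting over a maximal cyclic subgroup relative to $w$ gives a Dehn twist of infinite order in $\Out(F)$ which fixes the class of $w$. If the stabilizer is finite, $\eta$ therefore vanishes on all of $D$. Every regular function is then a ratio of log pluricanonical forms, so $\cx_w$ is of log general type.

Conversely, $\Out(F)$ acts on $\cx$ with finite kernel \cite{Horowitz}. A finite index subgroup of the stabilizer therefore acts with finite kernel on $\cx_w$. A variety of log general type has only finitely many automorphisms \cite[Chapter 11]{Iitaka}, so in that case the stabilizer is finite.

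(2) For an orientable surface word, \cite[Theorem 1.1]{Whang} gives a normal compactification whose reduced boundary is anti-canonical. So $\kb(\cx_w)\leq0$, and equality follows from (1).

Conversely, suppose that $\kb(\cx_w)=0$. If $u$ is universally elliptic, we may take $f=\tr u$ above, and it follows that $\tr u$ is algebraic over $\Cc(\tr w)$. By Lemma \ref{lem-traces}, each vertex group of the JSJ decomposition is cyclic or a surface group.

Suppose that the decomposition has an edge, with group $\langle u\rangle$. The nonconstant functions $\tr u$ and $\tr w$ are algebraically dependent, so their general fibers have the same components. By (1), $u$ lies in no proper free factor. It follows that every boundary component of every surface carries an edge group. Otherwise, an essential arc with both ends on an unused boundary component would give a free splitting of $F$ in which $u$ is elliptic. Every vertex group is thus freely indecomposable relative to its incident edge groups. So $F$ is freely indecomposable, which is absurd.

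The decomposition is therefore a single surface, in which $w$ is peripheral. The surface has one boundary component because $w$ lies in no proper free factor. It is orientable because the powers of $a_1^2\cdots a_g^2$ are even.
\end{proof}

We end with the case which Theorem \ref{thm-main}(2) leaves open.

\begin{question}
If $w$ is even, is $\kb(\cx_w)=0$ exactly when $w$ is a power of the boundary word of a non-orientable surface with one boundary component?
\end{question}

\end{document}
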